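\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,times,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\pia}{\bm{\pi}^{\aone}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sm}{\mathrm{Sm}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
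\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{subsection}
\setlist{noitemsep,topsep=2pt}

\title{{\bf The simplicial suspension sequence from Ganea's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok, Wickelgren and Williams that G.W.~Whitehead's EHP sequence holds in unstable $\aone$-homotopy theory over a perfect field, including the descriptions of the maps $\rH$ and $\rP$. The proof consists of two applications of Ganea's theorem to fibrations whose base is already $\aone$-local. It needs no James model for loop spaces, no spectral sequence and no homotopy excision, and it never moves $\aone$-localization past a loop space or a homotopy fiber.
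\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $K$ be a pointed CW complex that is $(n-1)$-connected. By Freudenthal's theorem, suspension is bijective on $\pi_q(K)$ for $q \leq 2n-2$. For about $n$ further degrees, its kernel and cokernel are controlled by the exact sequence
\[
\pi_q(K) \xrightarrow{\ \rE\ } \pi_{q+1}(\Sigma K) \xrightarrow{\ \rH\ } \pi_{q+1}(\Sigma K^{\wedge 2}) \xrightarrow{\ \rP\ } \pi_{q-1}(K) \xrightarrow{\ \rE\ } \pi_q(\Sigma K), \qquad q \leq 3n-2.
\]
This is due to G.W.~Whitehead for spheres \cite{Whi53} and to Barcus in general \cite{Bar60}. The map $\rH$ is a Hopf invariant, and $\rP$ is given by Whitehead products.

Asok, Wickelgren and Williams proved the corresponding statement in the $\aone$-homotopy category of Morel and Voevodsky \cite[Theorem 1]{AWW}. Our purpose is to give a simpler proof of their theorem, which we state as follows.

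\begin{thmintro}[See Theorem \ref{thm:ehp}, Proposition \ref{prop:H} and Corollary \ref{cor:P}]
\label{thm:main}
Let $k$ be a perfect field, let $n \geq 2$, and let $\sX$ be a pointed simplicial presheaf on $\Sm_k$ that is $\aone$-$(n-1)$-connected. There is an exact sequence of Nisnevich sheaves
\[
\begin{split}
&\pia_{3n-2}(\sX) \xrightarrow{\ \rE\ } \pia_{3n-1}(\Sigma \sX) \xrightarrow{\ \rH\ } \pia_{3n-1}(\Sigma \sX^{\wedge 2}) \xrightarrow{\ \rP\ } \pia_{3n-3}(\sX) \xrightarrow{\ \rE\ } \cdots \\
&\quad \cdots \longrightarrow \pia_{q}(\sX) \xrightarrow{\ \rE\ } \pia_{q+1}(\Sigma \sX) \xrightarrow{\ \rH\ } \pia_{q+1}(\Sigma \sX^{\wedge 2}) \xrightarrow{\ \rP\ } \pia_{q-1}(\sX) \longrightarrow \cdots
\end{split}
\]
in which $\rE$ is simplicial suspension and $\rH$ is the James--Hopf invariant. If $\sX = \Sigma\sZ$ with $\sZ$ an $\aone$-$(n-2)$-connected space, then for $i \leq 3n-3$ the double suspension
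\[
\rE^2 : \pia_i(\Sigma \sZ^{\wedge 2}) \longrightarrow \pia_{i+2}(\Sigma \sX^{\wedge 2})
\]
is an isomorphism, and $\rP \circ \rE^2$ is composition with the Whitehead square of the identity of $\Sigma \sZ$.
\end{thmintro}

The proof in \cite{AWW} has three parts. The sequence is first constructed for simplicial sets, using James's model of $\Omega\Sigma K$ and the Serre spectral sequence. It is then carried across the $\aone$-localization functor $\Loc$. Since $\Loc$ is not left exact, this takes theorems on when $\Loc$ commutes with loop spaces and homotopy fibers \cite[\S\S 2.3--2.4]{AWW}, which are proved with bar constructions and Postnikov towers. Finally, $\rP$ is identified by means of Arkowitz's cofiber sequence for a product of suspensions. The simplest alternative we know for the first part is due to Devalapurkar and Haine \cite[Theorem 1.7]{DH}, who work in any $\infty$-topos and use the James filtration and the Blakers--Massey theorem. Motivic spaces do not form an $\infty$-topos, so the other two parts are still needed to deduce Theorem \ref{thm:main} from their result.

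We localize first, and apply classical topology only afterwards. Ganea's theorem says that for a fiber sequence $\sF \to \sT \to \sB$ the map $\sT/\sF \to \sB$ is highly connected. Suppose that $\sB = \Loc\sW$ and that the localization map of $\sW$ factors through $\sT/\sF$. Cohomology with strictly $\aone$-invariant coefficients does not distinguish $\sW$ from $\Loc\sW$, so in a range it does not distinguish $\sW$ from $\sT/\sF$ either. We use this twice, with $\sG = \Omega\Loc\Sigma\sX$. For $\sW = \Sigma\sX$, it shows that the multiplication of $\sG$ identifies $\sX \wedge \sX$ with $\sG/\sX$ in a range. For $\sW = \sG/\sX$, it shows that the homotopy sheaves of the pair $(\sG,\sX)$ are those of $\Loc(\sG/\sX)$ in a range. The sequence of Theorem \ref{thm:main} is then the homotopy sequence of this pair. Both $\rH$ and $\rP$ are read off from the multiplication map.

From topology, the proof uses the relative Hurewicz theorem and Mather's cube theorem. From $\aone$-homotopy theory it uses, besides the basic properties of $\Loc$ in \cite{MV}, only Morel's theorem on the $\aone$-invariance of homotopy sheaves (Theorem \ref{thm:morel}), which is also the starting point of \cite{AWW}. Morel's connectivity and suspension theorems are obtained along the way.

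\begin{remintro}
As in \cite{AWW}, the argument works over any base scheme for which the conclusion of Theorem \ref{thm:morel} holds. The formula for $\rP$ is stated in \cite[Theorem 4.2.1]{AWW} for suspensions and for $i \leq 3n-4$. We obtain it in the whole range of the sequence, and Corollary \ref{cor:P} also describes $\rP$ when $\sX$ is not a suspension.
\end{remintro}

We end the introduction with some attributions. Proposition \ref{prop:ganea} is due to Ganea \cite{Gan65} and, for the evaluation map, to Barcus and Meyer \cite{BM58}. Studying suspension through these fibrations is a classical idea; see \cite{Bar60,Gan65}, and compare Whitehead's theorem on the homology suspension \cite{Whi55}. Lemma \ref{lem:hurewicz} is a form of Morel's connectivity and Hurewicz theorems \cite[Chapter 6]{Mor12}, and related Whitehead theorems appear in \cite{Shi,ABH}. Motivic fiber sequences for spheres are verified by stable or homological comparisons in \cite{WW} and \cite[Proposition 2.22]{BH}. The square used in Section \ref{ss:P} is the usual link between commutators and products of suspensions; compare \cite{Ark62}. What we add is the observation that Ganea's argument applies directly over a localized base (Corollary \ref{cor:key}), so that there is nothing to carry across $\Loc$.

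\subsubsection*{Notation}
The base scheme $S$ is Noetherian of finite Krull dimension. A \emph{space} is a pointed simplicial presheaf on $\Sm_S$, considered up to Nisnevich-local weak equivalence. We write $[-,-]$ for maps in this homotopy category, except where it denotes a Whitehead product, and $\bpi_q$ for homotopy sheaves. \emph{Local} means $\aone$-local, and $\pia_q(\sX) = \bpi_q(\Loc\sX)$. Homotopy fibers of maps between local spaces are local. Products, smash products and homotopy colimits preserve $\aone$-weak equivalences \cite{MV}.

Suspensions $\Sigma = S^1 \wedge -$, loop spaces, homotopy fibers, homotopy cofibers $\sB/\sA$ and reduced joins $\sA * \sB$ are \emph{never} implicitly $\aone$-localized. They can therefore be formed sectionwise and they commute with stalks. Formulas involving $I = [0,1]$ describe natural constructions on geometric realizations, applied sectionwise. We use the standard weak equivalence
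\[
\sA * \sB \longrightarrow \Sigma(\sA \wedge \sB), \qquad (a,t,b) \longmapsto t \wedge a \wedge b.
\]
A point of the homotopy fiber of $f$ is a point $a$ together with a path from the base point to $f(a)$. We put $\bpi_q(\sB,\sA) = \bpi_{q-1}(\hofib f)$ for $f : \sA \to \sB$. A map of connected spaces is \emph{$m$-connected} if its homotopy fiber is $(m-1)$-connected. Connectivity refers to stalks unless it carries the prefix $\aone$, in which case it refers to the stalks of the localization.

\section{Ganea's theorem and \texorpdfstring{$\aone$}{A1}-localization}
\label{s:tools}
This section contains the two tools of the proof. Section \ref{ss:acyclic} shows that cohomology detects $\aone$-connectivity. Section \ref{ss:ganea} recalls Ganea's theorem and draws the consequence that we will use twice.

\subsection{Acyclic maps}
\label{ss:acyclic}
A sheaf of groups $\mathbf{G}$ is \emph{strongly $\aone$-invariant} if $B\mathbf{G}$ is local. A sheaf of abelian groups $\bM$ is \emph{strictly $\aone$-invariant} if every $K(\bM,i)$ is local. We quote the following result; see \cite{Bac24} for a proof that includes finite fields.

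\begin{thm}[{Morel \cite[Theorems 6.1 and 5.46]{Mor12}}]
\label{thm:morel}
Let $S$ be the spectrum of a perfect field. Then $\bpi_1$ of a local space is strongly $\aone$-invariant, and a strongly $\aone$-invariant sheaf of abelian groups is strictly $\aone$-invariant.
\end{thm}

\begin{convention}
From now on, $S$ is any base for which these two conclusions hold. This is the \emph{unstable $\aone$-connectivity property} of \cite[Definition 2.2.6]{AWW}. By looping, if $\sF$ is local, $i \geq 1$, and $\bpi_i(\sF)$ is abelian, then $\bpi_i(\sF)$ is strictly $\aone$-invariant.
\end{convention}

\begin{defn}
Write $\widetilde{H}^i(\sW;\bM) = [\sW,K(\bM,i)]$. A map $\sA \to \sB$ is \emph{$m$-acyclic} if $\widetilde{H}^i(\sB/\sA;\bM) = 0$ for all $i \leq m$ and all strictly $\aone$-invariant $\bM$.
\end{defn}

An $\aone$-weak equivalence is $m$-acyclic for every $m$, since $K(\bM,i)$ is local. A map with $m$-connected cofiber, and in particular an $m$-connected map, is $m$-acyclic. A map $f$ is $m$-acyclic if and only if $\Sigma f$ is $(m+1)$-acyclic. We also need the following rules.
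\begin{enumerate}[label=(\alph*)]
\item If $f$ is $m$-acyclic, then $g$ is $m$-acyclic if and only if $gf$ is.
\item If $gf$ is an $\aone$-weak equivalence and $g$ is $m$-acyclic, then $f$ is $(m-1)$-acyclic.
\item If $f : \sA \to \sB$ is an $m$-connected map of $(n-1)$-connected spaces, then $f \wedge f$ is $(m+n)$-acyclic.
\end{enumerate}
Rules (a) and (b) follow from the long exact sequence relating the cofibers of $f$, $gf$ and $g$. For (c), factor $f \wedge f$ into two maps with cofibers $(\sB/\sA) \wedge \sA$ and $\sB \wedge (\sB/\sA)$, both of which are $(m+n)$-connected.

\begin{lem}
\label{lem:hurewicz}
Let $m \geq 1$.
\begin{enumerate}
\item If $f : \sA \to \sB$ is an $m$-acyclic map of simply connected spaces, then $\Loc f$ is $m$-connected.
\item If $\sW$ is $m$-connected, then so is $\Loc\sW$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\sW$ be simply connected. Then $\Loc\sW$ is connected \cite[\S 2, Corollary 3.22]{MV}. The truncation map $\Loc\sW \to B\bpi_1(\Loc\sW)$ is null on $\sW$ and has local target, so it is null. Hence $\Loc\sW$ is simply connected.

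In (1) we may therefore assume that $\sA$ and $\sB$ are local. The map $f$ is $1$-connected. Suppose that it is $(r-1)$-connected, where $2 \leq r \leq m$, and put $\bM = \bpi_{r-1}(\hofib f)$. This sheaf is abelian, being a quotient of $\bpi_2(\sB)$ when $r = 2$. As $\hofib f$ is local, $\bM$ is strictly $\aone$-invariant. By the relative Hurewicz theorem on stalks, the reduced homology sheaves of $\sB/\sA$ vanish below degree $r$, and the one in degree $r$ is $\bM$. Thus
\[
\Hom(\bM,\bM) = \widetilde{H}^r(\sB/\sA;\bM) = 0.
\]
So $\bM = 0$ and $f$ is $r$-connected. This proves (1) by induction, and (2) is the case of the map $* \to \sW$.
\end{proof}

\subsection{Fibrations over a localization}
\label{ss:ganea}
Mather's cube theorem \cite[Theorem 25]{Mat76} says that a homotopy pushout square remains one after homotopy base change. In particular, the homotopy fiber of a map out of a homotopy pushout is the homotopy pushout of the three homotopy fibers. We recall how this gives Ganea's theorem.

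\begin{prop}[Ganea, Barcus--Meyer]
\label{prop:ganea}
Let $\sB$ be a connected space.
\begin{enumerate}
\item For a fiber sequence $\sF \to \sT \to \sB$, the homotopy fiber of $\sT/\sF \to \sB$ is $\Omega\sB * \sF$.
\item There is a fiber sequence
\[
\Omega\sB * \Omega\sB \xrightarrow{\ h\ } \Sigma\Omega\sB \xrightarrow{\ \varepsilon\ } \sB,
\]
where $\varepsilon$ is evaluation and $h(g,t,g') = t \wedge gg'$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\sT/\sF$ is the homotopy pushout of $* \leftarrow \sF \to \sT$. Its fiber over $\sB$ is therefore the homotopy pushout of $\Omega\sB \leftarrow \Omega\sB \times \sF \to \sF$, where $(\omega,x)$ maps to $\omega$ and to $\omega \cdot x$. The weak equivalence $(\omega,x) \mapsto (\omega,\omega \cdot x)$ turns these maps into the projections, which proves (1).

Similarly, the fiber of $\varepsilon$ is the homotopy pushout of $\Omega\sB \leftarrow \Omega\sB \times \Omega\sB \to \Omega\sB$, where $(\omega,g)$ maps to $\omega$ and to $\omega g$. It maps to $\Sigma\Omega\sB$ through the coordinate $g$. Use the coordinates $(\omega^{-1},\omega g)$ on the middle term, and apply inversion to the left term. The two maps become the projections, and $g$ becomes the product of the coordinates.
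\end{proof}

\begin{cor}
\label{cor:key}
Let $\sF \to \sT \to \Loc\sW$ be a fiber sequence, where $\sF$ is $(a-1)$-connected, $\sW$ is $(b-1)$-connected, and $a,b \geq 2$. If the localization map factors up to homotopy as
\[
\sW \xrightarrow{\ u\ } \sT/\sF \longrightarrow \Loc\sW,
\]
where the second map is the canonical one, then $u$ is $(a+b-1)$-acyclic.
\end{cor}

\begin{proof}
By Lemma \ref{lem:hurewicz}(2), the space $\Omega\Loc\sW$ is $(b-2)$-connected, so its join with $\sF$ is $(a+b-1)$-connected. The second map is thus $(a+b)$-connected by Proposition \ref{prop:ganea}(1). Now apply rule (b).
\end{proof}

\section{The exact sequence}
\label{s:ehp}
In this section we apply Corollary \ref{cor:key} twice. Section \ref{ss:cofiber} computes the cofiber of the suspension map in a range. Section \ref{ss:sequence} compares the cofiber with the fiber and deduces the exact sequence.

\subsection{The cofiber of the suspension map}
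\label{ss:cofiber}
For any space $\sW$, let $\rE : \sW \to \Omega\Loc\Sigma\sW$ be adjoint to the localization map of $\Sigma\sW$. Its target is local, and the induced map $\rE : \pia_q(\sW) \to \pia_{q+1}(\Sigma\sW)$ is simplicial suspension. We represent $\Omega\Loc\Sigma\sW$ by a presheaf of simplicial groups in which $\rE$ embeds $\sW$ as a pointed subpresheaf. For example, one can take Kan's loop group of a reduced model of $\Loc\Sigma\sW$ containing the Kan suspension of $\sW$ \cite[Chapter V]{GJ}.

\begin{convention}
For the rest of the paper, $n \geq 2$ and $\sX$ is an $\aone$-$(n-1)$-connected space. Replacing $\sX$ by $\Loc\sX$ does not change the $\aone$-homotopy sheaves of $\sX$, $\Sigma\sX$ or $\Sigma\sX^{\wedge 2}$. So we assume that $\sX$ is fibrant, local and $(n-1)$-connected. We put
\[
\sG = \Omega\Loc\Sigma\sX.
\]
This space is local, and it is $(n-1)$-connected by Lemma \ref{lem:hurewicz}(2). Its multiplication gives a map of pairs, and hence a map of quotients:
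\[
\mu : (\sX \times \sX,\ \sX \vee \sX) \longrightarrow (\sG,\sX), \qquad \bar\mu : \sX \wedge \sX \longrightarrow \sG/\sX.
\]
\end{convention}

\begin{prop}
\label{prop:cofiber}
The map $\rE : \sX \to \sG$ is $(2n-1)$-connected, and $\bar\mu$ is $(3n-1)$-acyclic.
\end{prop}

\begin{proof}
Proposition \ref{prop:ganea}(2) gives a fiber sequence
\[
\sG * \sG \xrightarrow{\ h\ } \Sigma\sG \xrightarrow{\ \varepsilon\ } \Loc\Sigma\sX,
\]
and $\varepsilon \circ \Sigma\rE$ is the localization map. The join $\sG * \sG$ is $2n$-connected and $\Sigma\sX$ is $n$-connected. By Corollary \ref{cor:key}, the map $\Sigma\sX \to \Sigma\sG/(\sG * \sG)$ is $(3n+1)$-acyclic. Its cofiber is $\Sigma\sG/(\Sigma\sX \vee (\sG * \sG))$, which is also the cofiber of the composite
\[
\bar h : \sG * \sG \xrightarrow{\ h\ } \Sigma\sG \longrightarrow \Sigma(\sG/\sX).
\]
Hence $\bar h$ is $(3n+1)$-acyclic.

Since $\sG * \sG$ is $2n$-connected, it follows that $\widetilde{H}^i(\Sigma(\sG/\sX);\bM) = 0$ for $i \leq 2n$ and all strictly $\aone$-invariant $\bM$. So $\rE$ is $(2n-1)$-acyclic, and it is $(2n-1)$-connected by Lemma \ref{lem:hurewicz}(1).

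By rule (c), the map $\rE * \rE \simeq \Sigma(\rE \wedge \rE)$ is $3n$-acyclic. Therefore so is $\bar h \circ (\rE * \rE)$. This composite sends $(x,t,y)$ to $t \wedge \bar\mu(x \wedge y)$, so it is $\Sigma\bar\mu$ under the equivalence $\sX * \sX \simeq \Sigma(\sX \wedge \sX)$. Thus $\bar\mu$ is $(3n-1)$-acyclic.
\end{proof}

\begin{rem}
\label{rem:freudenthal}
The first assertion is Morel's suspension theorem \cite[Theorem 6.61]{Mor12}. Applied to $\Loc\sW$, it shows that $\rE : \pia_q(\sW) \to \pia_{q+1}(\Sigma\sW)$ is an isomorphism when $\sW$ is $\aone$-$(r-1)$-connected, $r \geq 2$ and $q \leq 2r-2$.
\end{rem}

\subsection{From the cofiber to the fiber}
\label{ss:sequence}
The map of pairs $(\sG,\sX) \to (\Loc(\sG/\sX),*)$ induces homomorphisms $\kappa : \bpi_q(\sG,\sX) \to \pia_q(\sG/\sX)$.

\begin{prop}
\label{prop:fiber}
The map $\kappa$ is an isomorphism for $q \leq 3n-2$.
\end{prop}

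\begin{proof}
Let $\sF$ be the homotopy fiber of $\sG \to \Loc(\sG/\sX)$. By Proposition \ref{prop:cofiber} the space $\sG/\sX$ is $(2n-1)$-connected, and hence so is its localization. Thus $\sF$ is local and $(n-1)$-connected. Constant paths lift $\rE$ to a map $\phi : \sX \to \sF$, and the localization map factors as
\[
\sG/\sX \longrightarrow \sG/\sF \longrightarrow \Loc(\sG/\sX).
\]
By Corollary \ref{cor:key}, the first of these maps is $(3n-1)$-acyclic. Its cofiber is $\Sigma(\sF/\sX)$. So $\phi$ is $(3n-2)$-acyclic, and it is $(3n-2)$-connected by Lemma \ref{lem:hurewicz}(1). By the five lemma, the map $\kappa : \bpi_q(\sG,\sX) \to \bpi_q(\sG,\sF) \cong \pia_q(\sG/\sX)$ is an isomorphism for $q \leq 3n-2$.
\end{proof}

\begin{construction}
\label{con:HP}
For $q \leq 3n-2$, each arrow in
\[
\bpi_q(\sG,\sX) \xrightarrow{\ \kappa\ } \pia_q(\sG/\sX) \xleftarrow{\ \bar\mu_*\ } \pia_q(\sX^{\wedge 2}) \xrightarrow{\ \rE\ } \pia_{q+1}(\Sigma\sX^{\wedge 2})
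\]
is an isomorphism. For $\kappa$ this is Proposition \ref{prop:fiber}. For $\bar\mu_*$ it follows from Proposition \ref{prop:cofiber} and Lemma \ref{lem:hurewicz}(1), and for $\rE$ it is Remark \ref{rem:freudenthal} with $r = 2n$. Put $\theta = \rE \circ \bar\mu_*^{-1} \circ \kappa$. We define $\rH$ to be the composite
\[
\pia_{q+1}(\Sigma\sX) = \bpi_q(\sG) \longrightarrow \bpi_q(\sG,\sX) \xrightarrow{\ \theta\ } \pia_{q+1}(\Sigma\sX^{\wedge 2}),
\]
and we set $\rP = \partial \circ \theta^{-1}$, where $\partial : \bpi_q(\sG,\sX) \to \bpi_{q-1}(\sX)$ is the boundary map.
\end{construction}

\begin{thm}
\label{thm:ehp}
For every $q \leq 3n-2$, the following sequence is exact:
\[
\pia_q(\sX) \xrightarrow{\ \rE\ } \pia_{q+1}(\Sigma\sX) \xrightarrow{\ \rH\ } \pia_{q+1}(\Sigma\sX^{\wedge 2}) \xrightarrow{\ \rP\ } \pia_{q-1}(\sX) \xrightarrow{\ \rE\ } \pia_q(\Sigma\sX).
\]
\end{thm}

\begin{proof}
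The isomorphism $\theta$ identifies it with the homotopy sequence of the pair $(\sG,\sX)$.
\end{proof}

\section{The maps \texorpdfstring{$\rH$ and $\rP$}{H and P}}
\label{s:maps}
It remains to recognize the two maps of Construction \ref{con:HP}. Section \ref{ss:H} treats $\rH$ and Section \ref{ss:P} treats $\rP$. In both cases the point is that $\theta$ was built from the multiplication $\mu$.

\subsection{The James--Hopf invariant}
\label{ss:H}
Let $J(\sW)$ be the free monoid on a space $\sW$, with the base point as unit \cite{Jam55}, and let
\[
j : J(\sW) \longrightarrow \Omega\Loc\Sigma\sW
\]
be the homomorphism extending $\rE$. The words of length at most $r$ form a subspace $J_r(\sW)$, and $J_r(\sW)/J_{r-1}(\sW) = \sW^{\wedge r}$. This subspace is obtained from $J_{r-1}(\sW)$ by attaching $\sW^{\times r}$ along the union of its coordinate faces. Consequently $J$ preserves $\aone$-weak equivalences, and we may continue to assume that $\sX$ is local. The \emph{James--Hopf map} is
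\[
\rH_2 : J(\sX) \longrightarrow J(\sX^{\wedge 2}), \qquad x_1 \cdots x_r \longmapsto \prod_{a<b} x_a \wedge x_b,
\]
with the factors in lexicographic order. In \cite{AWW}, the James--Hopf invariant is the map induced by $\rH_2$, transported along $j$.

\begin{prop}
\label{prop:H}
For $q \leq 3n-2$, the maps
\[
j_* : \pia_q(J(\sX)) \longrightarrow \pia_{q+1}(\Sigma\sX), \qquad j_* : \pia_q(J(\sX^{\wedge 2})) \longrightarrow \pia_{q+1}(\Sigma\sX^{\wedge 2})
\]
are isomorphisms, and $\rH \circ j_* = j_* \circ (\rH_2)_*$.
\end{prop}

\begin{proof}
The stalks of $J(\sX)$ are connected monoids with vanishing first homology, so they are simply connected. Let
\[
e : \sX^{\wedge 2} = J_2(\sX)/\sX \longrightarrow J(\sX)/\sX
\]
be the inclusion. Its cofiber is filtered with quotients $\sX^{\wedge r}$ for $r \geq 3$, so $e$ is $(3n-1)$-acyclic. The map $\bar\jmath : J(\sX)/\sX \to \sG/\sX$ induced by $j$ satisfies $\bar\jmath \circ e = \bar\mu$. By Proposition \ref{prop:cofiber} and rule (a), $\bar\jmath$ is $(3n-1)$-acyclic. So is $j$, which has the same cofiber. By Lemma \ref{lem:hurewicz}(1), both $e$ and $j$ induce isomorphisms on $\pia_q$ for $q \leq 3n-2$. The assertion for $J(\sX^{\wedge 2})$ follows on replacing $\sX$ by $\Loc(\sX^{\wedge 2})$.

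Let $u$ be a local section of $\pia_q(J(\sX))$, and write its image in $\pia_q(J(\sX)/\sX)$ as $e_*v$. The image of $j_*u$ in $\pia_q(\sG/\sX)$ is then $\bar\mu_*v$, so $\rH(j_*u) = \rE v$. On the other hand, $\rH_2(x) = *$ and $\rH_2(xy) = x \wedge y$. Thus $\rH_2$ factors through $J(\sX)/\sX$, and the composite of the factored map with $e$ is the inclusion $\sX^{\wedge 2} \subset J(\sX^{\wedge 2})$. Hence $j_*(\rH_2)_*u = \rE v$ as well.
\end{proof}

\subsection{Whitehead products}
\label{ss:P}
Let $\alpha : \Sigma\sY \to \sX$ and $\beta : \Sigma\sZ \to \sX$ be maps. Put
\[
\sT = \Sigma(\sY \wedge \sZ), \qquad \sT' = \Sigma(\sY \times \sZ),
\]
and let $p : \sT' \to \sT$ be the projection. The weak equivalence $\sY * \sZ \to \sT$ factors through $p$, so $p$ has a section $\sigma$ in the homotopy category. Let $a,b \in [\sT',\sX]$ be the composites of $\alpha$ and $\beta$ with the suspended projections to $\Sigma\sY$ and $\Sigma\sZ$. The commutator $a^{-1}b^{-1}ab$ is trivial on $\Sigma(\sY \vee \sZ)$. As in \cite{Ark62} and \cite[\S 4.1]{AWW}, the \emph{Whitehead product} $[\alpha,\beta] : \sT \to \sX$ is the class determined by
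\[
[\alpha,\beta] \circ p = a^{-1}b^{-1}ab.
\]
We identify $\Sigma\sT$ with $\Sigma\sY \wedge \Sigma\sZ$, keeping the two suspension coordinates in order.

\begin{thm}
\label{thm:P}
For $i \leq 3n-3$, the map $[\alpha,\beta]_* : \pia_i(\sT) \to \pia_i(\sX)$ is the composite
\[
\pia_i(\sT) \xrightarrow{\ \rE^2\ } \pia_{i+2}(\Sigma^2\sT) \xrightarrow{\ \Sigma(\alpha \wedge \beta)_*\ } \pia_{i+2}(\Sigma\sX^{\wedge 2}) \xrightarrow{\ \rP\ } \pia_i(\sX).
\]
\end{thm}

\begin{proof}
Point the square $I^2$ at $(1,1)$. The formula $(s,t) \wedge (y,z) \mapsto (\alpha(s \wedge y),\beta(t \wedge z))$ defines a map of pairs, which we compose with $\mu$:
\[
(I^2,\partial I^2) \wedge (\sY \times \sZ) \longrightarrow (\sX \times \sX,\ \sX \vee \sX) \xrightarrow{\ \mu\ } (\sG,\sX).
\]
Regard $I^2$ as the cone on its boundary, traversed counterclockwise, with the cone coordinate pointing outward; this respects orientations. The source becomes the pair $(C\sT',\sT')$. Starting from $(1,1)$, the four edges trace out $a^{-1}$, $b^{-1}$, $a$ and $b$. So the map on subspaces is $[\alpha,\beta] \circ p$, while the map on quotients is $\bar\mu \circ (\alpha \wedge \beta) \circ \Sigma p$.

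A map of pairs $(C\sT',\sT') \to (\sG,\sX)$ is the same as a map $\sT' \to \hofib\rE$. Precomposing with $\sigma$ gives a map $w : \sT \to \hofib\rE$ with two properties. Its projection to $\sX$ is $[\alpha,\beta]$, and its composite with $\hofib\rE \to \Omega(\sG/\sX)$ is adjoint to $\bar\mu \circ (\alpha \wedge \beta)$. As $\hofib\rE$ is local, $w$ induces $w_* : \pia_i(\sT) \to \bpi_{i+1}(\sG,\sX)$, and the two properties read
\[
\partial \circ w_* = [\alpha,\beta]_*, \qquad \kappa \circ w_* = \bar\mu_* \circ (\alpha \wedge \beta)_* \circ \rE.
\]
The second equation gives $\theta \circ w_* = \rE \circ (\alpha \wedge \beta)_* \circ \rE = \Sigma(\alpha \wedge \beta)_* \circ \rE^2$. Apply $\rP = \partial \circ \theta^{-1}$ and use the first equation.
\end{proof}

The next result completes the proof of Theorem \ref{thm:main}.

\begin{cor}
\label{cor:P}
Let $\alpha : \Sigma\sZ \to \sX$ be either
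\begin{enumerate}
\item an $\aone$-weak equivalence, with $\sZ$ an $\aone$-$(n-2)$-connected space, or
\item the evaluation map, with $\sZ = \Omega\sX$.
\end{enumerate}
For $i \leq 3n-3$, the map $\Sigma(\alpha \wedge \alpha)_* \circ \rE^2 : \pia_i(\Sigma\sZ^{\wedge 2}) \to \pia_{i+2}(\Sigma\sX^{\wedge 2})$ is an isomorphism, and it identifies $\rP$ with $[\alpha,\alpha]_*$.
\end{cor}

\begin{proof}
In both cases $\Sigma\sZ^{\wedge 2}$ is $\aone$-equivalent to the $(2n-2)$-connected space $\Sigma(\Loc\sZ)^{\wedge 2}$. Since $i \leq 3n-3 \leq 4n-4$, Lemma \ref{lem:hurewicz}(2) and Remark \ref{rem:freudenthal} show that $\rE^2$ is an isomorphism. In case (1), $\Sigma(\alpha \wedge \alpha)$ is an $\aone$-weak equivalence. In case (2), $\alpha$ is $(2n-1)$-connected by Proposition \ref{prop:ganea}(2), so $\Sigma(\alpha \wedge \alpha)$ is $3n$-acyclic by rule (c). It therefore induces an isomorphism on $\pia_{i+2}$ by Lemma \ref{lem:hurewicz}(1). The identification of $\rP$ is Theorem \ref{thm:P}.
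\end{proof}

\begin{footnotesize}
\begin{thebibliography}{AWW17}
\raggedright

\bibitem[Ark62]{Ark62}
M.~Arkowitz. The generalized Whitehead product. {\em Pacific J. Math.}, 12:7--23, 1962.

\bibitem[ABH22]{ABH}
A.~Asok, T.~Bachmann, and M.~J. Hopkins. On the Whitehead theorem for nilpotent motivic spaces. arXiv:2210.05933, 2022.

\bibitem[AWW17]{AWW}
A.~Asok, K.~Wickelgren, and B.~Williams. The simplicial suspension sequence in $\aone$-homotopy. {\em Geom. Topol.}, 21:2093--2160, 2017. arXiv:1507.05152.

\bibitem[Bac24]{Bac24}
T.~Bachmann. Strongly $\aone$-invariant sheaves (after F.~Morel). arXiv:2406.11526, 2024.

\bibitem[BH26]{BH}
T.~Bachmann and M.~J. Hopkins. Motivic Eilenberg--Mac Lane spaces at the characteristic. arXiv:2611.02320, 2026.

\bibitem[Bar60]{Bar60}
W.~D. Barcus. The stable suspension of an Eilenberg--MacLane space. {\em Trans. Amer. Math. Soc.}, 96:101--114, 1960.

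\bibitem[BM58]{BM58}
W.~D. Barcus and J.-P. Meyer. The suspension of a loop space. {\em Amer. J. Math.}, 80:895--920, 1958.

\bibitem[DH21]{DH}
S.~Devalapurkar and P.~Haine. On the James and Hilton--Milnor splittings, and the metastable EHP sequence. {\em Doc. Math.}, 26:1423--1464, 2021. arXiv:1912.04130.

\bibitem[Gan65]{Gan65}
T.~Ganea. A generalization of the homology and homotopy suspension. {\em Comment. Math. Helv.}, 39:295--322, 1965.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine. {\em Simplicial homotopy theory}. Progress in Mathematics 174. Birkh\"auser, 1999.

\bibitem[Jam55]{Jam55}
I.~M. James. Reduced product spaces. {\em Ann. of Math. (2)}, 62:170--197, 1955.

\bibitem[Mat76]{Mat76}
M.~Mather. Pull-backs in homotopy theory. {\em Canad. J. Math.}, 28:225--263, 1976.

\bibitem[Mor12]{Mor12}
F.~Morel. {\em $\aone$-algebraic topology over a field}. Lecture Notes in Mathematics 2052. Springer, 2012.

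\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky. $\aone$-homotopy theory of schemes. {\em Publ. Math. IH\'ES}, 90:45--143, 1999.

\bibitem[Shi19]{Shi}
Y.~Shimizu. Relative $\aone$-homology and its applications. arXiv:1904.08644, 2019.

\bibitem[Whi53]{Whi53}
G.~W. Whitehead. On the Freudenthal theorems. {\em Ann. of Math. (2)}, 57:209--228, 1953.

\bibitem[Whi55]{Whi55}
G.~W. Whitehead. On the homology suspension. {\em Ann. of Math. (2)}, 62:254--268, 1955.

\bibitem[WW19]{WW}
K.~Wickelgren and B.~Williams. The simplicial EHP sequence in $\aone$-algebraic topology. {\em Geom. Topol.}, 23:1691--1777, 2019. arXiv:1411.5306.

\end{thebibliography}
\end{footnotesize}

\end{document}
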